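\documentclass[12pt,twoside]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\om}{\omega}
\newcommand{\Omt}{\Omega_\mathrm{t}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Ps}{\mathbb{P}_*}
\newcommand{\Es}{\mathbb{E}_*}
\newcommand{\qed}{\hfill {\small Q.E.D.}\par\medskip}
\newcommand{\proof}{\noindent\textsc{Proof.} }
\newcommand{\proofof}[1]{\noindent\textsc{Proof of {#1}.} }

\begin{document}

\title{\textbf{A short proof of ergodicity for random walks in
non-elliptic random environments}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
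  We revisit a theorem of Lenci on random walks in partially transitive
  random environments on $\Z^d$. It states that an absolutely continuous
  steady state is equivalent to the law of the environment, that the
  annealed process is ergodic from the point of view of the particle, and
  that almost every environment is transitive relative to a given subgroup
  $\Gamma$. We reduce the proof to three applications of one elementary
  lemma on subharmonic functions, and remove two of the hypotheses. The
  first two assertions are obtained in full. The third turns out to be
  false as stated: we prove it when $\Gamma$ is trivial or has finite
  index, and give a counterexample for every other $\Gamma$.

  \medskip\noindent
  MSC 2020: 60K37, 60G50, 37A50 (60J05).
\end{abstract}

\section{Introduction}
\label{sec-intro}

This note is about random walks in random environments (RWREs) on $\Z^d$,
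in the setting of Lenci \cite{l}. We are given a probability space
$(\Omega,\Pi)$, a measure-preserving action $(\tau_z)_{z\in\Z^d}$ on it,
and a stochastic matrix $(p_{xy}(\om))_{x,y\in\Z^d}$ which depends
measurably on the \emph{environment} $\om\in\Omega$ and satisfies
\begin{equation}
  \label{cov}
  p_{xy}(\tau_z\om) = p_{x+z,y+z}(\om).
\end{equation}
Let $\mathcal{X}$ be the space of sequences $(x_n)_{n\in\N}$ in $\Z^d$ with
$x_0=0$, and let $P_\om$ be the law on $\mathcal{X}$ of the Markov chain
$(X_n)$ that starts at $0$ and has transition matrix $p(\om)$. The `point of
view of the particle' (PVP) is the following self-map of
$\mathcal{X}\times\Omega$:
\begin{equation}
  \label{calf}
  \cF\big((x_n)_{n\in\N},\,\om\big) :=
  \big((x_{n+1}-x_1)_{n\in\N},\,\tau_{x_1}\om\big).
\end{equation}
(The term $-x_1$ is not printed in \cite[(1.5)]{l}. It is needed for the new
path to start at $0$, and is implicit in the isomorphism of
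\cite[Prop.~3.2]{l}.)

The `environment viewed from the particle' (EVP) is the Markov chain
$\om_n := \tau_{X_n}\om$. Its transition operator is
\begin{equation}
  \cK h(\om) := \sum_{y\in\Z^d} p_{0y}(\om)\, h(\tau_y\om).
\end{equation}
A probability $\Pi_*$ on $\Omega$ is a \emph{steady state} if
$\int \cK h\,d\Pi_* = \int h\,d\Pi_*$ for all bounded measurable $h$. The
corresponding \emph{annealed law} is
$\Ps(d\mathbf{x}\,d\om) := P_\om(d\mathbf{x})\,\Pi_*(d\om)$, with
expectation $\Es$. Finally, the set of sites that the walk can reach is
\begin{equation}
  R(\om) := \{\, y\in\Z^d \mid P_\om(X_n=y)>0 \text{ for some } n\ge1 \,\}.
\end{equation}

\bigskip\noindent
\textsc{Assumptions.}\ These are the hypotheses of \cite{l}, with their
original labels. The first two are listed only because our counterexamples
must satisfy them.

\begin{itemize}
\item[(A1)] \emph{No deterministic walks}. For $\Pi$-a.e.\ $\om$, the law
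  $P_\om$ is not concentrated on a single path.

\item[(A2)] \emph{Decay}. For some $K,\gamma>0$, the bound
  $p_{xy}\le K|y-x|^{-d-\gamma}$ holds $\Pi$-almost surely.

\item[(A3)] \emph{Ergodicity}. $\Gamma$ is a subgroup of $\Z^d$ whose action
  $(\tau_z)_{z\in\Gamma}$ on $(\Omega,\Pi)$ is ergodic.

\item[(A4)] \emph{Partial transitivity}. The set
  $\Omt := \{\om \mid \Gamma\subseteq R(\om)\}$ of \emph{transitive}
  environments has $\Pi(\Omt)>0$.

\item[(A5)] \emph{Steady state}. There is a steady state $\Pi_*\ll\Pi$ with
  $\Pi_*(\Omt)>0$.
\end{itemize}

\noindent
\textsc{Results.}\ We prove the following.

\begin{theorem}
  \label{thm-main}
  Assume \emph{(A3)--(A5)}. Then:
  \begin{itemize}
  \item[(a)] $\Pi_*$ is equivalent to $\Pi$;
  \item[(b)] $\Ps$ is invariant and ergodic for $\cF$;
  \item[(c)] for $\Pi$-a.e.\ $\om$, the set $R(\om)$ contains a coset of
    $\Gamma$. If $\Gamma$ has finite index (for instance, $\Gamma=\Z^d$)
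    or is trivial, then $\Pi(\Omt)=1$.
  \end{itemize}
\end{theorem}

\begin{corollary}
  \label{cor-evp}
  Under $\Ps$, the sequence $(\om_n)_{n\in\N}$ is stationary and ergodic.
\end{corollary}

The main result of \cite{l}, Theorem 1.3 there, assumes (A1)--(A5) and
asserts \emph{(a)}, \emph{(b)} and $\Pi(\Omt)=1$, with no condition on
$\Gamma$. We do not prove the last assertion in that generality, because it
is false. The condition in \emph{(c)} singles out exactly the subgroups for
which it is true:

\begin{proposition}
  \label{prop-ex}
  For every subgroup $\Gamma\ne\{0\}$ of infinite index in $\Z^d$, there is
  an RWRE that satisfies \emph{(A1)--(A5)} and has $\Pi(\Omt)=1/2$.
\end{proposition}

\bigskip\noindent
\textsc{Discussion.}\ The only earlier proof we know under these hypotheses
is Lenci's. It encodes the walk by a family of piecewise linear interval
maps. It then uses (A1) and Birkhoff's Theorem to shrink the cylinders, and
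the Poincar\'e Recurrence and Lebesgue Density Theorems to show that
invariant sets are unions of fibers. Assertion \emph{(a)} has a proof of its
own.

For elliptic environments, \emph{(a)} and Corollary \ref{cor-evp} are due to
Kozlov \cite{k}. The standard proof \cite{bs,dr} has two stages. The first
gets the equivalence from the translation invariance of the zero set of
$d\Pi_*/d\Pi$. The second uses martingale convergence and the ergodic
theorem to reduce an invariant event to a set of environments, and shows
that this set too is translation invariant.

Our ingredients are classical. The quadratic identity (\ref{energy}) is
applied to harmonic functions of the EVP by Rassoul-Agha
\cite[Sect.~5]{r}, among others. His argument is the closest to ours; it
assumes a weak form of ellipticity and still proves the equivalence
beforehand, by way of the density. The passage from constancy of harmonic
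functions to ergodicity of the path space is also well known; see
\cite[Sect.~3]{kkr} and \cite[Sect.~2]{kms} for its use with skew products.
We reprove it in a few lines.

What we add is the observation that the equivalence need not come first. The
set where a function is constant along the entire $\Gamma$-orbit is exactly
$\Gamma$-invariant. To apply (A3) to it, one only needs it to have positive
measure, and (A5) provides just that. This yields Lemma \ref{lem-key}, whose
hypothesis is relative to $\Pi_*$ and whose conclusion is relative to $\Pi$.
Each of \emph{(a)}, \emph{(b)} and \emph{(c)} then comes from applying the
lemma to one function. No density or auxiliary system appears, and no
ergodic, recurrence or martingale convergence theorem is used. The tools are
the Markov property and the $\pi$-$\lambda$ theorem.

As for total transitivity, the argument in \cite{l} leads the particle to a
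site $x$ with $\tau_x\om\in\Omt$. From there it can reach all of $x+\Gamma$,
but not necessarily $\Gamma$. Two environments suffice to see the
difference. Take $d=2$, $\Gamma=\Z\times\{0\}$, and $\Omega=\Z/2\Z$ with the
uniform measure and the action $\tau_{(j,k)}\om=\om+j$. Call the site
$(j,k)$ even or odd according to the parity of $\om+j$. Let the horizontal
component of each jump be uniform in $\{\pm1,\pm2\}$, and let the vertical
component be $0$ from even sites and $1$ from odd sites. Then
$\cK h=\int h\,d\Pi$, so $\Pi$ is a steady state. If the origin is even, the
walk can reach any point of $\Gamma$ by steps of length $2$ followed by at
most one step of length $1$. If the origin is odd, the walk leaves $\Gamma$
at once and forever. So (A1)--(A5) hold and $\Pi(\Omt)=1/2$.

\medskip

Section \ref{sec-pvp} records the Markov property and the invariance of
$\Ps$. Section \ref{sec-erg} contains the lemma and the proofs of Theorem
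\ref{thm-main} and its corollary. Section \ref{sec-ex}, which is independent
of the other two, proves Proposition \ref{prop-ex}.

\section{The PVP dynamics}
\label{sec-pvp}

Let $\cG_n$ be the $\sigma$-algebra generated by $\om,X_0,\ldots,X_n$. The
algebra $\bigcup_n\cG_n$ generates the product $\sigma$-algebra of
$\mathcal{X}\times\Omega$. For a measurable
$A\subseteq\mathcal{X}\times\Omega$, set
\[
  h_A(\om) := P_\om\big(\{\mathbf{x} \mid (\mathbf{x},\om)\in A\}\big).
\]
By the Markov property of $P_\om$ and (\ref{cov}), the law of
$(X_{n+k}-X_n)_{k\in\N}$ given $\cG_n$ is $P_{\om_n}$. That is,
\begin{equation}
  \label{markov}
  \Ps(\cF^{-n}A \mid \cG_n) = h_A(\om_n), \qquad n\ge0.
\end{equation}
Taking $n=1$ and averaging over $X_1$ gives
\begin{equation}
  \label{onestep}
  \Ps(\cF^{-1}A \mid \cG_0) = \cK h_A(\om).
\end{equation}

\begin{proposition}
  \label{prop-inv}
  $\cF$ preserves $\Ps$. In particular, $\om_n=\om_0\circ\cF^n$ is a
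  stationary sequence with marginal $\Pi_*$.
\end{proposition}

\proof By (\ref{onestep}),
$\Ps(\cF^{-1}A)=\int\cK h_A\,d\Pi_*=\int h_A\,d\Pi_*=\Ps(A)$.
\qed

\section{Ergodicity}
\label{sec-erg}

Throughout this section we assume (A3)--(A5).

\begin{lemma}
  \label{lem-key}
  Let $h:\Omega\to[0,1]$ be measurable. If $h\le\cK h$ holds $\Pi_*$-almost
  everywhere, then $h=\int h\,d\Pi_*$ holds $\Pi$-almost everywhere.
\end{lemma}

\proof Expanding the square and using stationarity, we get, for all $n$,
\begin{equation}
  \label{energy}
  \Es\big[(h(\om_{n+1})-h(\om_n))^2\big]
  = 2\int h\,(h-\cK h)\,d\Pi_* \le 0.
\end{equation}
So, $\Ps$-almost surely, $h(\tau_{X_n}\om)=h(\om)$ for all $n$. Hence, for
$\Pi_*$-a.e.\ $\om$, we have $h(\tau_y\om)=h(\om)$ for all $y\in R(\om)$.
The $\Gamma$-invariant set
\[
  S := \{\,\om \mid y\mapsto h(\tau_y\om) \text{ is constant on } \Gamma\,\}
\]
therefore satisfies $\Pi_*(S)\ge\Pi_*(\Omt)>0$. Thus $\Pi(S)>0$, and
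$\Pi(S)=1$ by (A3). This says that $h$ is $\Gamma$-invariant mod $\Pi$, so
by (A3) it is $\Pi$-a.e.\ constant. Since $\Pi_*\ll\Pi$, the constant is
$\int h\,d\Pi_*$.
\qed

\proofof{Theorem \ref{thm-main}} \emph{(a)} Suppose $\Pi_*(B)=0$. Then
$1_B=0\le\cK1_B$ holds $\Pi_*$-a.e., and the lemma gives $\Pi(B)=0$.

\medskip

\emph{(b)} Invariance is Proposition \ref{prop-inv}. Suppose $\cF^{-1}A=A$
mod $\Ps$. By (\ref{onestep}), $h_A=\cK h_A$ holds $\Pi_*$-a.e., so the
lemma gives $h_A=\Ps(A)$ almost everywhere, for both $\Pi$ and $\Pi_*$. As
$\om_n$ has law $\Pi_*$, (\ref{markov}) becomes $\Ps(A\mid\cG_n)=\Ps(A)$.
Thus $A$ is independent of every $\cG_n$ and, by the $\pi$-$\lambda$
theorem, of itself. Hence $\Ps(A)\in\{0,1\}$.

\medskip

\emph{(c)} Let $N(\om)\in\N\cup\{\infty\}$ be the number of cosets of
$\Gamma$ contained in $R(\om)$. It is measurable because $\Z^d$ is
countable. Concatenating paths shows that
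\begin{equation}
  \label{nest}
  y+R(\tau_y\om)\subseteq R(\om) \qquad \text{for all } y\in R(\om).
\end{equation}
Translations permute the cosets, so $N(\tau_y\om)\le N(\om)$ whenever
$p_{0y}(\om)>0$. Thus $h:=2^{-N}$ satisfies $h\le\cK h$, and by the lemma
$N$ is $\Pi$-a.e.\ constant. The constant is at least $1$, since $N\ge1$ on
$\Omt$. This proves the first claim, which for $\Gamma=\Z^d$ is the same as
the second.

Now let $\Gamma$ have any finite index. For $\Pi$-a.e.\ $\om\in\Omt$ and all
$y\in\Gamma$, the two sides of (\ref{nest}) contain the same finite number
of cosets, hence the same cosets. One of these is $\Gamma$, so
$\tau_y\om\in\Omt$. Therefore $\Omt$ is $\Gamma$-invariant mod $\Pi$. The
same is obviously true if $\Gamma=\{0\}$. In both cases, (A3) and (A4) give
$\Pi(\Omt)=1$.
\qed

\proofof{Corollary \ref{cor-evp}} The map
$(\mathbf{x},\om)\mapsto(\tau_{x_n}\om)_{n\in\N}$ intertwines $\cF$ with the
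shift of $\Omega^\N$. The preimage of a shift-invariant event is thus
$\cF$-invariant, and has probability $0$ or $1$ by \emph{(b)}.
\qed

\section{Partially transitive environments}
\label{sec-ex}

We end with the counterexample for a general $\Gamma$. It is built from
independent labels, so the periodicity of the example in the introduction is
not what makes total transitivity fail.

\medskip

\proofof{Proposition \ref{prop-ex}} The abelian group $\Z^d/\Gamma$ is
infinite and finitely generated, so there is $u\in\Z^d$ with
$ku\notin\Gamma$ for all $k\ge1$. Let $\nu$ be the probability vector on
$\Z^d$ that is proportional to $e^{-|y|}$ on $\Gamma$ and vanishes
elsewhere. Take $\Omega:=\{0,1\}^{\Z^d}$ with the (completed) fair Bernoulli
measure $\Pi$, coordinates $\xi_x$, and shifts $\xi_x\circ\tau_z=\xi_{x+z}$.
Each $\tau_z$ with $z\ne0$ is mixing, which gives (A3).

Let every site $v$ send a unit of mass to $v+u$. If $\xi_v=0$, the mass goes
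there directly. If $\xi_v=1$, it makes one stop on the way, spread over
$v+\Gamma$ according to $\nu(\,\cdot-v)$. The resulting flow from $x$ to $y$
is
\begin{equation}
  \label{flow}
  w_{xy} := (1-\xi_x)\,\delta_{x+u,\,y} + \xi_x\,\nu(y-x)
  + \xi_{y-u}\,\nu(x-y+u).
\end{equation}
Summing term by term, we find that outflow and inflow agree at each site:
\begin{equation}
  \label{balance}
  \sum_y w_{xy} = \sum_y w_{yx} = 1+\sum_v \xi_v\,\nu(x-v)
  =: \rho_x \in [1,2].
\end{equation}
Set $p_{xy}:=w_{xy}/\rho_x$. This is a stochastic matrix satisfying
(\ref{cov}). The bound $p_{x,x+z}\le\delta_{uz}+\nu(z)+\nu(u-z)$ gives (A2).
Also, $p_{0,v+u}>0$ for every $v\in\Gamma$ with $\xi_v=1$. Almost surely
there are infinitely many such $v$, which gives (A1).

If $\xi_0=1$, then $p_{0y}>0$ for all $y\in\Gamma$. Suppose instead that
$\xi_0=0$. By (\ref{flow}), the first jump lies in $u+\Gamma$, and each
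later jump lies in $\Gamma$ or in $u+\Gamma$. So, for every $n\ge1$, $X_n$
belongs to $ku+\Gamma$ for some $k\ge1$, and hence not to $\Gamma$.
Therefore $\Omt=\{\xi_0=1\}$ and $\Pi(\Omt)=1/2$. In particular, (A4) holds.

Finally, $d\Pi_*:=\frac23\rho_0\,d\Pi$ is a probability equivalent to $\Pi$.
For bounded measurable $h$, the translation invariance of $\Pi$ and
(\ref{balance}) give
\[
  \int\rho_0\,\cK h\,d\Pi = \sum_y\int w_{0y}\,(h\circ\tau_y)\,d\Pi
  = \sum_y\int w_{-y,0}\,h\,d\Pi = \int\rho_0\,h\,d\Pi.
\]
Thus $\Pi_*$ is a steady state, and (A5) holds.
\qed

\end{document}
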